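\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\bK{\mathbb{K}}
\def\bP{\mathbb{P}}
\def\bZ{\mathbb{Z}}
\def\cJ{\mathcal{J}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cZ{\mathcal{Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\AJ}{AJ}

\title{Brill-Noether existence for weighted projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all degrees in which a general curve of genus $g$ has a
non-degenerate, unobstructed map to a weighted projective space. The answer
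is a single inequality, valid for all weights and genera, in every
characteristic prime to the weights. We also obtain a Brill-Noether existence
theorem for several powers of one line bundle. As an application, a general
complex curve of genus $g$ is the base of a non-isotrivial elliptic surface
with $\chi(\cO)=d\ge1$ exactly when $g\le 10d$. The proof smooths explicit
divisors on a chain of elliptic curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a general curve of genus $g$ over an algebraically closed field
$\bK$. The maps from $C$ to projective space are governed by the theorems of
Kempf, Kleiman-Laksov, Griffiths-Harris and Gieseker; see
\cite[Chapter V]{acgh}.

\begin{theorem}\label{thm:classical}
Let $r\ge1$. Non-degenerate maps $f\colon C\to\bP^r$ of degree $d$ exist
precisely when $g-(r+1)(g-d+r)\ge0$. All of them satisfy
$H^1(C,f^*T_{\bP^r})=0$.
\end{theorem}

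Cela and Lian \cite{cl_surfaces} asked whether Brill-Noether theory extends
to toric targets, and treated surfaces. For the blow-up of $\bP^r$ along a
linear space, Farkas \cite{farkas} proved a dimension theorem and partial
existence results. Cela and Lian \cite{cl_secants} then determined exactly
when non-degenerate maps with $H^1(f^*T)=0$ exist. We solve the existence
problem, in this formulation, for all weighted projective spaces.

Fix $n\ge1$ and positive integers $a_0\le\dots\le a_n$, the \emph{weights},
which we assume throughout to be invertible in $\bK$. Let
$\cP=\cP(a_0,\dots,a_n)$ be the weighted projective space, regarded as a
smooth stack. A map $f\colon C\to\cP$ of degree $d$ consists of a line bundle
$L$ of degree $d$ and sections $s_i\in H^0(C,L^{a_i})$ without a common zero.
For instance, a non-constant map to $\cP(4,6)$ is the Weierstrass equation of
a semistable elliptic surface over $C$.

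Two features are new when the weights differ. First, Brill-Noether conditions
are imposed on several powers of $L$ at once, and they interact, because
sections can be multiplied. Second, the resulting degeneracy loci have excess
components containing no maps at all. For $\cP(4,6)$, the pairs $(w^2,w^3)$
with $0\ne w\in H^0(L^2)$ occur on every curve and in every positive degree.
So the classical proof of existence, by positivity of a degeneracy class,
does not apply.

\begin{definition}
A map $f\colon C\to\cP$ is \emph{non-degenerate} if it lies on no hyperplane,
that is, if for each $a$ the sections $s_i$ of weight $a$ are linearly
independent. It is \emph{unobstructed} if $H^1(C,f^*T_\cP)=0$.
\end{definition}

At an unobstructed map, the space of maps is smooth of the expected dimension
$d\sum a_i+n(1-g)$. Let $S=\bK[X_0,\dots,X_n]$, graded by $\deg X_i=a_i$. For
a weight $a$, put
\[
n_a=\#\{i: a_i=a\},\qquad m_a=\dim S_a,\qquad \chi_a=ad+1-g.
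\]
We call $a$ \emph{special} if $\chi_a<n_a$, so that Riemann-Roch does not
supply enough sections of $L^a$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $C$ be a general curve of genus $g\ge0$, and let $d\ge1$. There is a
non-degenerate, unobstructed map $C\to\cP(a_0,\dots,a_n)$ of degree $d$ if and
only if
\[
\rho:=g-\sum_{a\ \mathrm{special}} n_a\,(g-ad+m_a-1)\ \ge\ 0 .
\]
\end{theorem}

The sum is over distinct weights. For $\bP^r$ and $d<g+r$, the number $\rho$
is the classical Brill-Noether number. In general, the interaction between
the powers of $L$ is measured by $m_a$, which counts all monomials of degree
$a$ and not only the variables. Necessity is a short argument, and most of
the paper concerns sufficiency.

\begin{remark}
Unobstructedness cannot be omitted. Take $(g,d)=(5,1)$. Theorem
\ref{thm:main} gives a map $(s_0,s_1)$ to $\cP(2,3)$. Then $(s_0,s_1,s_0^2)$
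is a non-degenerate map to $\cP(2,3,4)$, for which $\rho=-2$. We do not know
whether a map from a general curve must be unobstructed once
$S_a\to H^0(L^a)$ is injective for every weight $a$. This would be a weighted
Gieseker-Petri theorem, and we prove it only for $n=1$ in characteristic zero.
\end{remark}

We give two applications. Write $[a]\colon\Pic^d(C)\to\Pic^{ad}(C)$ for the
map $L\mapsto L^a$.

\begin{corollary}\label{cor:powers}
Let $A$ be a finite set of positive integers invertible in $\bK$, none
dividing another. Let $d\ge1$, and let $r_a\ge0$ satisfy $g-ad+r_a>0$ for
$a\in A$. Suppose that
\[
\rho_A:=g-\sum_{a\in A}(r_a+1)(g-ad+r_a)\ge0.
\]
Then, for a general curve $C$ of genus $g$, the scheme
$\bigcap_{a\in A}[a]^{-1}W^{r_a}_{ad}(C)$ has a generically smooth component
of dimension $\rho_A$.
\end{corollary}

\begin{corollary}\label{cor:elliptic}
Let $C$ be a general curve of genus $g$ in characteristic zero, and let
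$d\ge1$.
\begin{enumerate}
\item Let $a\le b$. There is a map $C\to\cP(a,b)$ of degree $d$ if and only
if $(a+b)d\ge g+\epsilon$. Here $\epsilon=0$ if $a\nmid b$, $\epsilon=1$ if
$a$ is a proper divisor of $b$, and $\epsilon=2$ if $a=b$.
\item There is a non-isotrivial elliptic surface $X\to C$, with a section and
with $\chi(\cO_X)=d$, if and only if $g\le10d$. It can then be chosen
semistable.
\end{enumerate}
\end{corollary}

Corollary \ref{cor:elliptic} can be phrased in terms of Hurwitz spaces with
two special fibers, and in that form it may be known to experts. We know of
no earlier sharp existence theorem for arbitrary weights and dimension.

To prove Theorem \ref{thm:main}, we place the zero divisors of the $s_i$ on a
chain of $g$ elliptic curves, so that each elliptic curve is missed by at
most one divisor. This makes the obstruction space vanish, and the divisors
then extend to a smoothing of the chain.

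\begin{example}
Take $\cP(4,6)$ and $(g,d)=(10,1)$, so that $\rho=0$. The divisor of $s_1$
has one point on each of the first six elliptic curves, and the divisor of
$s_0$ has one point on each of the last four. On the first six curves, the
absence of zeros of $s_0$ determines $L^4$, hence determines $L$ up to
$4$-torsion. We choose the torsion so that the zeros of $s_1$ avoid the
nodes, and treat the last four curves symmetrically. Smoothing gives an
elliptic surface with $\chi(\cO)=1$ over a general curve of genus $10$.
\end{example}

When one weight divides another, torsion no longer helps, and additional
zeros are needed to avoid the nodes. The key estimate, Lemma
\ref{lem:count}, bounds their number by a count of monomials.

Several ingredients have precedents. Proving existence by killing
obstructions on one nodal curve is the method of Larson \cite{larson} and of
\cite{cl_secants}. Elliptic chains were used in Brill-Noether theory by
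Welters \cite{welters}. For equal weights, our divisors are analogues of the
vertex-avoiding divisors on chains of loops \cite{cdpr,cjp}. We extend
Abel-Jacobi maps over curves of compact type as in the theory of double
ramification cycles \cite{hain}.

We prove necessity in \S\ref{sec:prelim} and give the construction in
\S\ref{sec:construction}. Theorem \ref{thm:main} is reduced to that
construction in \S\ref{sec:reductions}, and the corollaries are proved in
\S\ref{sec:applications}.

\section{Preliminaries}\label{sec:prelim}

In this section, $C$ is any smooth, proper, connected curve of genus $g$.

\subsection{The weighted Petri map}

Let $L$ be a line bundle with sections $s_i\in H^0(L^{a_i})$, possibly having
common zeros. The \emph{Petri map} of $(L,s)$ is
\[
\mu\colon\bigoplus_i H^0(K_C\otimes L^{-a_i})\to H^0(K_C),\qquad
(\eta_i)\mapsto\sum_i a_is_i\eta_i .
\]
It is Serre dual to
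\begin{equation}\label{eq:dual}
H^1(\cO_C)\to\bigoplus_i H^1(L^{a_i}),\qquad \xi\mapsto(a_is_i\xi)_i .
\end{equation}
If $(L,s)$ defines a map $f$, then the Euler sequence
$0\to\cO_C\to\bigoplus L^{a_i}\to f^*T_\cP\to0$ identifies the cokernel of
\eqref{eq:dual} with $H^1(f^*T_\cP)$. Thus $f$ is unobstructed if and only if
$\mu$ is injective.

\begin{lemma}\label{lem:open}
Suppose that some smooth curve of genus $g$, over an algebraically closed
extension of $\bK$, carries a tuple $(L,s)$ with injective Petri map. Then so
does a general curve over $\bK$. Each of the following properties, if it
holds for the given tuple, can be retained: absence of common zeros, linear
independence of specified sections, and upper bounds on the $h^1(L^{a_i})$.
\end{lemma}

\begin{proof}
Consider a small extension of an infinitesimal deformation of the curve. The
line bundle lifts, and the obstruction to lifting the sections lies in
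$\bigoplus H^1(L^{a_i})$. Changing the lift of $L$ by $\xi\in H^1(\cO_C)$
changes the obstruction by the image of $\xi$ under \eqref{eq:dual}, which is
surjective. So the stack of triples $(C,L,s)$ is smooth over the stack of
smooth curves at the given point. The listed properties are open, smooth
morphisms are open, and the stack of smooth curves of genus $g$ is
irreducible.
\end{proof}

\subsection{Necessity}

\begin{lemma}\label{lem:monomials}
Suppose that every $s_i$ is non-zero and that $\mu$ is injective. If
$h^1(L^a)>0$, then the evaluation map $S_a\to H^0(L^a)$ is injective.
\end{lemma}

\begin{proof}
Suppose not. Consider pairs $(F,M)$, where $F\ne0$ is homogeneous with
$F(s)=0$, and $M$ is a monomial with $\deg F+\deg M=a$. Choose such a pair
with $\deg F$ minimal. Note that $\deg F>0$.

Some partial derivative $\partial_kF$ is a non-zero polynomial. Otherwise the
characteristic is $p>0$ and $F=G^p$. For any monomial $M'$ of $G$, the pair
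$(G,(M')^{p-1}M)$ would then contradict minimality. Next,
$(\partial_kF)(s)\ne0$, since otherwise the pair $(\partial_kF,X_kM)$ would
contradict minimality.

Choose $0\neq\eta\in H^0(K_C\otimes L^{-a})$, and set
$\eta_i=(M\partial_iF)(s)\,\eta$. Then $\eta_k\ne0$, while Euler's identity
gives
\[
\sum a_is_i\eta_i=(\deg F)\,M(s)F(s)\,\eta=0.
\]
This contradicts the injectivity of $\mu$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:main}]
Let $f$ be non-degenerate and unobstructed, and let $a$ be special. Then
$h^0(L^a)\ge n_a>\chi_a$, so $h^1(L^a)>0$. Lemma \ref{lem:monomials} gives
$h^0(L^a)\ge m_a$, that is, $h^1(L^a)\ge g-ad+m_a-1$. Since $\mu$ is
injective, we have $\sum_i h^1(L^{a_i})\le g$. Hence $\rho\ge0$.
\end{proof}

\section{Construction}\label{sec:construction}

\subsection{Setup}

In this section $g\ge1$, and we allow $n=0$. Fix integers $e_i\ge0$ such that
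$e_i$ depends only on $a_i$ and $\sum e_i\le g$. Define
\[
N_i=\#\{k\ne i:\ e_k>0\text{ and }a_k\mid a_i\},\qquad
t_i=\chi_{a_i}+e_i-N_i-1,
\]
and let $J=\{i:t_i\ge0\}$. Our goal is the following statement.

\begin{proposition}\label{prop:construction}
Assume that $t_i\ge0$ whenever $e_i>0$, and that $t_i\ge-1$ for all $i$.
Then, over an algebraically closed extension of $\bK$, there are a smooth
curve $C$ of genus $g$, a line bundle $L$ of degree $d$, and non-zero
sections $s_i\in H^0(L^{a_i})$ for $i\in J$, with the following properties.
\begin{enumerate}
\item $h^1(L^{a_i})\le e_i$ for all $i$.
\item The Petri map of $(L,(s_i)_{i\in J})$ is injective.
\item If $e_i>0$, then the sections of weight $a_i$ are linearly independent.
\item The sections have no common zero, provided that $J$ contains two
indices of different weights, or two indices with $e_i>0$.
\end{enumerate}
\end{proposition}

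We may assume that $\bK$ is uncountable. For $1\le j\le g$, let $E_j$ be an
elliptic curve with origin $p_j$, and let $q_j\in E_j$ be a point of infinite
order. Glue $q_j$ to $p_{j+1}$ for $j<g$, and attach a rational curve
$R\cong\bP^1$ at $q_g$. We obtain a curve of compact type and genus $g$,
\[
Z=E_1\cup\dots\cup E_g\cup R.
\]

Divide $\{1,\dots,g\}$ into consecutive intervals $B_0,\dots,B_n,B_\infty$,
in this order, with $|B_i|=e_i$ for $0\le i\le n$. We call them
\emph{blocks}; some may be empty. The $i$-th divisor will miss exactly the
curves $E_j$ with $j\in B_i$.

\begin{lemma}\label{lem:torsion}
Let $b$ be a weight and let $u\in\bZ$. There is a point $x\in E_j$ with
$bx=uq_j$, such that $ax\in\bZ q_j$ only if $b\mid a$.
\end{lemma}

\begin{proof}
Choose $y$ with $by=q_j$, and $\tau$ of exact order $b$. Put $x=uy+\tau$. If
$ax=vq_j$, then $(vb-au)y=a\tau$. Since $y$ has infinite order, both sides
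vanish, so $b\mid a$.
\end{proof}

\subsection{Divisors on the chain}

By induction on $j$, we define points $x_j\in E_j$ and reduced effective
divisors $D_{ij}$ on $E_j\setminus\{p_j,q_j\}$. Writing
\[
u_{ij}=\deg D_{i1}+\dots+\deg D_{ij},\qquad u_{i0}=0,
\]
we will arrange that, in the group $E_j$,
\begin{equation}\label{eq:sum}
\sum_{z\in D_{ij}}z=u_{ij}q_j-a_ix_j .
\end{equation}

If $j\in B_k$ with $k\le n$, choose $x_j$ by Lemma \ref{lem:torsion}, with
$b=a_k$ and $u=u_{k,j-1}$. If $j\in B_\infty$, choose $x_j$ with no positive
multiple in $\bZ q_j$. Then, for each $i$, proceed as follows.
\begin{enumerate}
\item[(a)] If $j\in B_i$, put $D_{ij}=0$. Equation \eqref{eq:sum} holds by
the choice of $x_j$.
\item[(b)] If $j\notin B_i$ and
$a_ix_j\notin\{u_{i,j-1}q_j,\ (u_{i,j-1}+1)q_j\}$, let $D_{ij}$ be the single
point $(u_{i,j-1}+1)q_j-a_ix_j$. It differs from $p_j$ and $q_j$.
\item[(c)] Otherwise, let $D_{ij}$ consist of two distinct points of
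$E_j\setminus\{p_j,q_j\}$ with sum $(u_{i,j-1}+2)q_j-a_ix_j$.
\end{enumerate}
In case (c), we say that $i$ \emph{jumps} at $j$.

\begin{lemma}\label{lem:count}
An index $i$ jumps only in blocks $B_k$ with $k\ne i,\infty$ and
$a_k\mid a_i$, and at most once in each. Consequently
$a_id-u_{ig}\ge t_i$.
\end{lemma}

\begin{proof}
A jump at $j$ requires $j\notin B_i$ and $a_ix_j\in\bZ q_j$. By the choice of
$x_j$, this forces $j\in B_k$ with $k\neq i,\infty$ and $a_i=\lambda a_k$ for
an integer $\lambda$.

Throughout $B_k$, the number $u_{k,j-1}$ has a constant value $u$, and
$a_ix_j=\lambda uq_j$. So $i$ jumps at $j\in B_k$ exactly when
$u_{i,j-1}\in\{\lambda u-1,\lambda u\}$. After such a jump we have
$u_{ij}>\lambda u$, so there is no second jump in $B_k$.

Thus $i$ jumps at most $N_i$ times, and $u_{ig}\le g-e_i+N_i$. This is the
stated inequality.
\end{proof}

\begin{lemma}\label{lem:distinct}
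Let $i\ne k$ have the same weight, with $e_i>0$. Then $u_{ij}\ne u_{kj}$ for
$j=g$, and for all $j\in B_\infty$.
\end{lemma}

\begin{proof}
Let $i_1<\dots<i_\nu$ be the indices of this weight, and let $e=e_i$. Their
blocks are consecutive. Before these blocks, the construction treats
$i_1,\dots,i_\nu$ alike, so their partial degrees have a common value $u$. We
claim that at the end of $B_{i_l}$, the partial degree of $i_h$ is
\[
u+(l-1)e+h-1\quad\text{if }h\le l,\qquad u+l(e+1)\quad\text{if }h>l .
\]
By induction, at the start of $B_{i_l}$ the indices $i_h$ with $h\ge l$ have
partial degree $v=u+(l-1)(e+1)$. The index $i_l$ keeps this value. Each $i_h$
with $h>l$ jumps at the first step of the block, and so gains $e+1$. For
$h<l$, the partial degree before any step of the block is at most
$u+(l-1)e+h-2\le v-2$. So $i_h$ does not jump, and gains $e$. This proves the
claim.

At the end of $B_{i_\nu}$, the $\nu$ partial degrees are therefore distinct.
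Every later block has larger weight or is $B_\infty$. By Lemma
\ref{lem:count}, these indices do not jump again, so their partial degrees
remain distinct.
\end{proof}

Put $D_i^\circ=\sum_jD_{ij}$ and $\ell_i=a_id-u_{ig}$, so that
$\ell_i\ge t_i\ge-1$. If $\ell_i\ge0$, let $D_i$ be $D_i^\circ$ plus $\ell_i$
points of $R$. If $\ell_i=-1$, let $D_i$ be $D_i^\circ$ minus one point of
$R$. Choose all these points of $R$ distinct from each other and from the
node. Then $D_i$ has degree $a_id$, and is effective for $i\in J$.

\begin{lemma}\label{lem:disjoint}
Under the hypothesis of Proposition \ref{prop:construction}(4), the divisors
$D_i$ with $i\in J$ have no common point.
\end{lemma}

\begin{proof}
This is clear on $R$. If $j\in B_k$ with $k\le n$, then $k\in J$ and $D_k$
misses $E_j$. If $j\in B_\infty$, then $D_{ij}$ is the point
$u_{ij}q_j-a_ix_j$. These points differ for two indices of different weights,
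by the choice of $x_j$. They differ for two indices of equal weight with
$e_i>0$, by Lemma \ref{lem:distinct}.
\end{proof}

\begin{lemma}\label{lem:vanishing}
The sections of $\omega_Z$ vanishing on $D_i^\circ$ form a space of dimension
$e_i$. If $\omega_i\in H^0(\omega_Z)$ vanishes on $D_i^\circ$ for each $i$,
and $\sum a_i\omega_i=0$, then every $\omega_i$ is zero.
\end{lemma}

\begin{proof}
We have $H^0(\omega_Z)=\bigoplus_jH^0(\omega_{E_j})$, and a non-zero regular
form on $E_j$ has no zeros. So the forms vanishing on $D_i^\circ$ are exactly
those in $\bigoplus_{j\in B_i}H^0(\omega_{E_j})$. The blocks are disjoint and
the $a_i$ are invertible.
\end{proof}

\subsection{Smoothing}

Let $\cZ\to T=\Spec\bK[[t]]$ be a smoothing of $Z$ with regular total space.
Choose a section $\sigma$ through a smooth point of $Z$ lying on $R$. Since
$Z$ is of compact type, line bundles of multidegree zero are parametrized by
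an abelian scheme $\cJ\to T$, with special fiber $\prod E_j$
\cite[Chapter 9]{blr}.

Consider the vertical divisor $F_i=\sum_j(u_{ij}+\dots+u_{ig})E_j$. If
$\widetilde D_i$ is a horizontal divisor specializing to $D_i$, then
\begin{equation}\label{eq:twist}
\cO_\cZ(\widetilde D_i+F_i)|_{E_j}\cong
\cO_{E_j}(D_{ij}+u_{i,j-1}p_j-u_{ij}q_j).
\end{equation}
Hence $\cO_\cZ(\widetilde D_i+F_i-a_id\,\sigma)$ has multidegree zero.

For each $i$ and each point $z$ in the support of $D_i$, let
$U_{i,z}\subset\cZ$ be the complement of the components of $Z$ not containing
$z$. Let $U$ be the product over $T$ of all the $U_{i,z}$; it is smooth over
$T$. As the points move, the line bundles above define morphisms
$\AJ_i\colon U\to\cJ$. Put
\[
\Phi\colon\cJ\times_TU\to\cJ^{n+1},\qquad
(\xi,\mathbf z)\mapsto\bigl(\AJ_i(\mathbf z)+a_i\xi\bigr)_i .
\]

\begin{proof}[Proof of Proposition \ref{prop:construction}]
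Let $o$ be the closed point of $\cJ\times_TU$ given by
$\xi=(x_1,\dots,x_g)$ and the points of the $D_i$. By \eqref{eq:sum} and
\eqref{eq:twist}, we have $\Phi(o)=0$. On the special fiber, the
codifferential of $\Phi$ at $o$ is
\[
(\omega_i)_i\mapsto
\Bigl(\sum a_i\omega_i,\ (\pm\omega_i(z))_{i,z}\Bigr).
\]
It is injective by Lemma \ref{lem:vanishing}. The source and target of $\Phi$
are smooth over $T$, so $\Phi$ is smooth at $o$. By Hensel's lemma,
$\Phi^{-1}(0)\to T$ has a section through $o$.

This section gives $\xi\in\cJ(T)$ and extensions of all the points to
sections of $\cZ$. We keep the notation $D_i,D_i^\circ$ for the extended
divisors. Let $C$ be the geometric generic fiber, and put
$L=\cO_C(d\sigma)\otimes\xi^{-1}$. Then
\[
L^{a_i}\cong\cO_C(D_i)\qquad\text{for all }i.
\]
For $i\in J$, let $s_i$ be a section with divisor $D_i$.

\emph{Properties (1) and (2).} By Lemma \ref{lem:vanishing} and
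semicontinuity, $h^0(K_C(-D_i^\circ))\le e_i$, and the map
\[
\bigoplus_iH^0(K_C(-D_i^\circ))\to H^0(K_C),\qquad
(\omega_i)\mapsto\sum a_i\omega_i,
\]
is injective. If $\ell_i\ge0$, then $D_i\ge D_i^\circ$. This proves (2), and
proves (1) for such $i$.

If $\ell_i=-1$, then $t_i=-1$, so $e_i=0$ and $h^1(\cO_C(D_i^\circ))=0$. Here
$D_i=D_i^\circ-P$ with $P\notin D_i^\circ$. As $P$ is not a base point of
$|D_i^\circ|$, subtracting it lowers $h^0$ by one. Thus $h^1(L^{a_i})=0$.

\emph{Property (3).} For all indices $i$ of a given weight $a$, the bundles
$\cO_\cZ(D_i+F_i)$ are isomorphic to $\cO_\cZ(ad\,\sigma)\otimes\xi^{-a}$.
After scaling, the $s_i$ extend to sections of this bundle with divisors
$D_i+F_i$. The restriction of $s_i$ to $R$ vanishes at the node to order
exactly $u_{ig}$. These orders are distinct by Lemma \ref{lem:distinct}, so
the restrictions are linearly independent over $\bK$. A linear relation among
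the $s_i$ over $\bK((t))$ could be scaled to have integral coefficients, not
all divisible by $t$, and then restricted to $R$. So there is no such
relation.

\emph{Property (4).} A common zero would specialize to a common point of the
divisors on $Z$, contrary to Lemma \ref{lem:disjoint}.
\end{proof}

\section{Reductions}\label{sec:reductions}

Assume now that $\rho\ge0$. Call an index \emph{special} if its weight is
special, and put
\begin{equation}\label{eq:e}
e_i=\begin{cases}
m_{a_i}-\chi_{a_i}&\text{if $i$ is special},\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Then $e_i>0$ exactly for the special indices, and $\sum e_i=g-\rho\le g$.

\begin{lemma}\label{lem:numerics}
With this choice, $t_i\ge0$ if $i$ is special, and $t_i\ge-1$ otherwise.
\end{lemma}

\begin{proof}
Write $a=a_i$ and $N=N_i$. Suppose that $i$ is special. The variable $X_i$
and the powers $X_k^{a/a_k}$, for the $N$ indices $k$ counted by $N_i$, are
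distinct monomials of degree $a$. So $t_i=m_a-N-1\ge0$.

Suppose that $i$ is not special. We must show that $\chi_a\ge N$, so assume
that $\chi_a\le N-1$. Since $\chi_a\ge n_a\ge1$ and $\sum e_k\le g$, we have
$2\le N\le g$. Each index $k$ counted by $N_i$ is special, so $a_k$ is a
proper divisor of $a$. Hence $a_kd\le ad/2\le(g+N-2)/2$, and
\[
e_k=g-a_kd+m_{a_k}-1\ge\frac{g-N+2}{2}.
\]
This is strict for at least one $k$: either some $a_k<a/2$, or all $N$
indices have the same weight, in which case $m_{a_k}\ge2$. Summing over these
indices gives
\[
g>\frac{N(g-N+2)}2=g+\frac{(N-2)(g-N)}2\ge g,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:main}]
Suppose first that no weight is special. For a general $L\in\Pic^d(C)$, each
$L^{a_i}$ is a general line bundle of degree at least $g$, so
$h^1(L^{a_i})=0$. Some weight has $\chi_a\ge2$. Indeed, otherwise there would
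be a single weight, with $n_a=1$, contrary to $n\ge1$. For this weight $L^a$
is base-point-free. General sections $s_i$ therefore define a non-degenerate
map, and it is unobstructed.

Now suppose that some weight is special. We claim that the $e_i$ can be
chosen so that all four parts of Proposition \ref{prop:construction} apply.
If at least two indices are special, then \eqref{eq:e} works, by Lemma
\ref{lem:numerics}.

Suppose that exactly one index $k$ is special. Every $i\ne k$ then has
$a_i\ne a_k$ and $N_i\le1$. So $i\in J$ unless $\chi_{a_i}=1$ and
$a_k\mid a_i$. If some $i\ne k$ lies in $J$, then \eqref{eq:e} works again.
Otherwise, all indices $i\ne k$ have the weight $a=g/d$, and
$n_a\le\chi_a=1$. We are then in the case
\[
n=1,\qquad a_0\text{ a proper divisor of }a_1,\qquad a_1d=g.
\]
Here we take instead $(e_0,e_1)=(g-a_0d,1)$. Then $e_0+e_1\le g$ and
$t_0=t_1=0$. This proves the claim.

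Take $C$, $L$ and the sections given by Proposition
\ref{prop:construction}. If $e_i=0$, then $a=a_i$ is not special, and
property (1) gives $h^0(L^a)=\chi_a\ge n_a$. For all such $i$, replace $s_i$
by a general section of $L^{a_i}$, or choose one if $i\notin J$. The sections
of each weight are now linearly independent, by genericity and property (3).
They have no common zero, by property (4) and openness. The indices with
$e_i=0$ contribute nothing to the source of $\mu$, so $\mu$ is injective by
property (2). Lemma \ref{lem:open} transfers these properties to a general
curve.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Powers of a line bundle}

\begin{proof}[Proof of Corollary \ref{cor:powers}]
List each $a\in A$ as a weight $r_a+1$ times. For $a_i=a$, put
$e_i=g-ad+r_a$. No element of $A$ divides another, so $N_i=r_a$ and $t_i=0$.
By Proposition \ref{prop:construction} and Lemma \ref{lem:open}, a general
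curve carries a tuple $(L,s)$ with injective Petri map, in which the sections
of weight $a$ are independent and $h^1(L^a)\le g-ad+r_a$. By Riemann-Roch,
these sections form a basis of $H^0(L^a)$.

The tangent space to $W^{r_a}_{ad}(C)$ at $L^a$ is the annihilator of
$H^0(L^a)\cdot H^0(K_C\otimes L^{-a})$ \cite[IV.4.2]{acgh}. The differential
of $[a]$ is multiplication by $a$. So the tangent space to the intersection
at $L$ is the annihilator of the image of $\mu$, and has dimension $\rho_A$.
Every component of the intersection has dimension at least $\rho_A$, by the
determinantal description of the $W^{r_a}_{ad}(C)$. Hence the intersection is
smooth of dimension $\rho_A$ at $L$.
\end{proof}

\subsection{Weighted lines and elliptic surfaces}

\begin{proof}[Proof of Corollary \ref{cor:elliptic}]
(1) A map $f\colon C\to\cP(a,b)$ of positive degree is automatically
non-degenerate. We show that it is unobstructed when $C$ is general. For
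$g\le1$, this holds because $f^*T_\cP$ is a line bundle of positive degree.

Let $g\ge2$. The map $T_C\to f^*T_\cP$ has torsion cokernel, so
$H^1(T_C)\to H^1(f^*T_\cP)$ is surjective. Hence the stack of pairs $(C,f)$
of degree $d$ is smooth. By generic smoothness, it is smooth over a dense
open subset of $\mathcal M_g$. For $C$ in this subset, $f$ extends over every
first-order deformation of $C$, so the same surjection is zero. Thus
$H^1(f^*T_\cP)=0$.

By Theorem \ref{thm:main}, a map exists if and only if $\rho\ge0$. If $b$ is
special, then so is $a$, and $\rho=(a+b)d-g-\epsilon$. If $b$ is not special,
then both $\rho\ge0$ and $(a+b)d\ge g+\epsilon$ hold.

(2) Suppose that $g\le10d$. By (1), there are a line bundle $L$ of degree $d$
and sections $s_0\in H^0(L^4)$, $s_1\in H^0(L^6)$ without a common zero. The
function $s_0^3/s_1^2$ is non-constant. So $y^2=x^3+s_0x+s_1$ is the minimal
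Weierstrass model of a semistable, non-isotrivial elliptic surface, with
$\chi(\cO)=\deg L=d$.

Conversely, let $X\to C$ be non-isotrivial with $\chi(\cO_X)=d$. We may
assume that $g\ge2$. The minimal Weierstrass model of $X$ has non-zero
coefficients $s_0,s_1$, of degrees $4d$ and $6d$. The map
$j\colon C\to\bP^1$ has degree at most $12d$, and takes the values $0$ and
$1728$ only at zeros of $s_0s_1$. By Riemann-Hurwitz, the total ramification
of $j$ away from these two fibers is
\[
2g-2+\#j^{-1}\{0,1728\}\le2g-2+10d,
\]
and it is positive. A cover of bounded degree is determined, up to finitely
many choices, by its branch points. The automorphisms of $\bP^1$ fixing $0$
and $1728$ form a group of dimension one. So the curves admitting such a map
depend on at most $2g-3+10d$ moduli. Since $C$ is general,
$3g-3\le2g-3+10d$, that is, $g\le10d$.
\end{proof}

\end{document}
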